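\documentclass[preprint]{revtex4}

\begin{document}

\title{Line crossings and singularities of renormalization-group functions in two-dimensional $\lambda\phi^4$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The approach of the two-dimensional $n$-vector $\lambda\phi^4$ theory to its fixed point is studied for $0\le n\le2$ without the loop expansion. Under standard universality assumptions, the operator that lets two lines of the random-walk representation cross is shown to have a strictly positive coupling and to enter the spin correlators with a factor $n-1$. This fixes the correction-to-scaling exponent for $n\ne1$. It equals $11/12$ for $n=0$, where the five-loop series gives $1.31(3)$. For $0\le n<1$ the quartic coupling normalized on the mass shell is found to overshoot its fixed-point value. Its $\beta$-function is therefore multivalued, and the perturbative branch ends at a singular zero which is not the Wilson fixed point. For $n$ close to 2, the renormalization-group functions of the usual zero-momentum scheme are obtained in closed form near the fixed point, up to one scale factor in their argument. They are shown not to be all analytic, and the amplitudes of the singular terms are calculated.
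\end{abstract}
\maketitle

Renormalization-group (RG) expansions at fixed dimension give precise critical exponents in three dimensions but are much less successful for two-dimensional (2D) systems. The four-loop 2D series [1] were extended to five loops and arbitrary $n$ by Orlov and Sokolov [2,3]. After resummation they place the Wilson fixed point at $g^*=1.86(4)$ for $n=0$ and $1.837(30)$ for $n=1$, against the lattice values $1.679(3)$ and $1.754(1)$. They also give a correction-to-scaling exponent $\omega\approx1.3$ for all $0\le n\le2$. In [2,3] the discrepancy in $g^*$ was ascribed to non-analytic terms of the $\beta$-function, of the kind anticipated by Nickel [4]. Calabrese et al.\ [5] argued what form these terms take for $n=1$ and $n\ge3$. For the continuum theory they calculated an amplitude only at first order in $1/n$, and the need for such terms has been disputed [6].

For $n<2$, $n\ne1$, even $\omega$ has remained unsettled. In their six-loop study of the $\epsilon$ expansion, Kompaniets and Wiese [7] put forward, as a guess, the operator generating an intersection of two lines. They named $T\bar T$ as another candidate and left the question open. Lattice results do not decide it, because the corresponding exponent $\omega\nu=11/16$, found by Saleur [8] for $n=0$, is seen for trails [9] but not for self-avoiding walks [10]. The aim of this paper is to show that the intersection operator is present in the $\lambda\phi^4$ theory, to find its sign, and to work out the singularities it produces in the RG functions.

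We consider the continuum theory with
\begin{equation}
H=\int d^2r\Bigl[{1\over2}(\nabla\varphi_a)^2+{1\over2}m_0^2\varphi_a^2+{\lambda\over24}(\varphi_a^2)^2\Bigr]
\label{H}
\end{equation}
in its symmetric phase. Let $t\propto T-T_c$ be the distance of $m_0^2$ from its critical value, $m$ the inverse second-moment correlation length, and $\chi$, $\chi_4$ the linear and non-linear susceptibilities. The coupling of [2,3] is $g=(n+8)g_4/(24\pi)$ with $g_4=-m^2\chi_4/\chi^2$. The functions expanded there in powers of $g$ are
\begin{equation}
\beta(g)={dg\over d\ln m},\qquad
\eta(g)={d\ln(m^2\chi)\over d\ln m},\qquad
\gamma^{-1}(g)=-{d\over d\ln\chi}\ln\Bigl|{dt\over d\ln\chi}\Bigr|,
\label{def}
\end{equation}
all derivatives being taken at fixed $\lambda$.

In Symanzik's representation [11] the model is a gas of repelling Brownian loops of fugacity $n$, with open lines joining the points where fields are inserted. We call these points sources. The lines may cross, and for $n\ge0$ all weights are positive. Put $n=2\cos\pi\zeta$, $0\le\zeta\le1/2$. Our derivations rest on two assumptions customary in the theory of critical phenomena, and no mathematical proof of these is claimed.

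(i) At distances much larger than $\lambda^{-1/2}$ the gas is described by the continuum theory of dilute non-crossing loops [12], perturbed by local $O(n)$-invariant operators. In particular $1/\nu=4\zeta/(1+\zeta)$. As in the theory of polymer networks [13], a point from which $k$ long lines emerge acts, with a finite positive amplitude, as an operator of dimension
\begin{equation}
\Delta_k={(1+\zeta)k^2\over8}-{\zeta^2\over2(1+\zeta)},
\end{equation}
and groups of such points obey the operator product expansion.

(ii) The RG equations, and the matching of observables to their solutions, are analytic in the couplings and in $n$, as assumed by Cardy and Hamber [14]. This is needed only for the expansion around $n=2$ and its continuation.

The operator content of the loop theory is known [15-17]. For $0\le n<2$ there are two scalar $O(n)$ singlets of dimension below 4, apart from the identity and total derivatives. One is the energy. The other is a four-leg operator ${\cal O}$ of dimension $\Delta_4$, familiar as a relevant perturbation of the dense phase [18]. Next come $T\bar T$ and the second thermal operator, of dimensions 4 and $12/(1+\zeta)-4\ge4$. The effective Boltzmann factor thus contains $\exp(u\int{\cal O}\,d^2r)$, and the slowest possible correction has the exponent
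\begin{equation}
\omega=\Delta_4-2={\zeta(4+3\zeta)\over2(1+\zeta)},\qquad 0<\omega\le{11\over12}.
\label{omega}
\end{equation}
The spectrum does not tell whether $u\ne0$, or whether ${\cal O}$ affects the correlators of $\varphi$.

We begin with the second question. Let the legs of ${\cal O}$ carry the indices $a,b,c,d$ in cyclic order. Two adjacent legs can be joined next to the vertex without a crossing, leaving an operator with fewer legs. The invariant tensor of a pure four-leg operator must therefore vanish when any adjacent pair is contracted (cf.\ [19]). This gives
\begin{equation}
V_{abcd}=\delta_{ac}\delta_{bd}-{\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{bc}\over n+1},
\label{V}
\end{equation}
where the first term is the crossing. Now insert ${\cal O}({\bf r})$ into a correlator of fields $\varphi_1$ on the plane. Away from ${\bf r}$ the lines do not cross, so there are three possibilities.

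(a) Two adjacent legs are joined to each other. The contribution vanishes.

(b) All four legs end at sources. The index factor is $V_{1111}=(n-1)/(n+1)$.

(c) Two opposite legs are joined. The resulting closed line separates the other two legs. These cannot be joined and must end at sources, one inside the closed line and one outside. The index factor is $\sum_aV_{a1a1}=(n-1)(n+2)/(n+1)$.

Denote the positive total weights of the networks (b) and (c), without index factors, by $W_\times$ and $W_\circ$. To first order in $u$,
\begin{equation}
\delta\langle\varphi_1\cdots\varphi_1\rangle=u\,{n-1\over n+1}\int d^2r\,\bigl[W_\times({\bf r})+(n+2)W_\circ({\bf r})\bigr].
\label{first}
\end{equation}
The correction disappears at $n=1$, in agreement with the absence of such an operator from the Ising spectrum [5].

Next we show that $u>0$. Set $\lambda=1$ and put the critical system on an $R\times R$ torus. Let $N_0$ be the weight, divided by the partition function, of configurations with two marked loops $A$ and $B$ whose winding numbers modulo 2 are $(1,0)$ and $(0,1)$. When some components of $\varphi$ are made antiperiodic, the four winding classes acquire independent fugacities. Hence $N_0$ is a second derivative of a partition function, and assumption (i) applies to it.

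The loops $A$ and $B$ must cross, so $N_0$ vanishes in the non-crossing theory. At first order in $u$ only the first term of (\ref{V}) contributes, with $A$ and $B$ crossing at the vertex. All four lines leaving the vertex are long, and therefore
\begin{equation}
N_0=c_0\,u\,R^{-\omega}+o(R^{-\omega}),\qquad c_0>0 .
\label{N0}
\end{equation}

The same weight can be bounded from below in the original model by the second-moment method. Let $\tau_A({\bf r})$ and $\tau_B({\bf r})$ be the occupation densities of the two loops, and $I=\int d^2r\,\tau_A\tau_B$. Define $N_k$ as $N_0$ with an extra factor $I^k$. The integrand of $N_1$ is the weight of a network with one four-leg vertex. This network can be drawn on the torus without any further crossing, so
\begin{equation}
N_1\ge c_1R^2R^{-\Delta_4},\qquad c_1>0 .
\end{equation}

The integrand of $N_2$ contains two such vertices, at a distance $\rho$. For $\rho\gg1$, at least four lines traverse the annulus between the scales 1 and $\rho$ around each vertex. At least four also traverse the annulus between $\rho$ and $R$ around the pair, since neither loop is contractible. The weight is then at most of order $\rho^{-2\Delta_4}(\rho/R)^{\Delta_4}$. For $\rho\ll1$, the two segments connecting the vertices are free propagators, and the weight is of order $R^{-\Delta_4}\ln^2\rho$. Since $\Delta_4>2$, the integral over $\rho$ converges at both ends, and
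\begin{equation}
N_2\le c_2R^2R^{-\Delta_4}.
\end{equation}
All weights being positive, the Cauchy-Schwarz inequality gives $N_0\ge N_1^2/N_2\ge(c_1^2/c_2)R^{-\omega}$. Comparison with (\ref{N0}) yields
\begin{equation}
u>0,\qquad 0\le n<2 .
\label{upos}
\end{equation}

Consider now the two-point function $G$ at $T_c$. With two sources only $W_\circ$ is present, and conformal invariance fixes its form:
\begin{equation}
{W_\circ({\bf r})\over G(r_{12})}=c\left({r_{12}\over|{\bf r}-{\bf r}_1|\,|{\bf r}-{\bf r}_2|}\right)^{2+\omega},\qquad c>0 .
\end{equation}
The power divergences at ${\bf r}_1$ and ${\bf r}_2$ only renormalize $\varphi$. The finite part is a standard conformal integral, and we obtain $G(r)\propto r^{-\eta}(1+b\,r^{-\omega}+\dots)$ with
\begin{equation}
b=\pi c\,u\,{(n-1)(n+2)\over n+1}\,
{\Gamma^2(-\omega/2)\,\Gamma(1+\omega)\over\Gamma^2(1+\omega/2)\,\Gamma(-\omega)} .
\label{b}
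\end{equation}
For $0<\omega<1$ the factor $\Gamma(-\omega)$ is finite and negative. By (\ref{upos}), $b$ is non-zero for $n\ne1$ and has the sign of $1-n$. Hence (\ref{omega}) is the exact leading correction exponent of the model (\ref{H}) for $0\le n<2$, $n\ne1$.

Table 1 compares this result with the five-loop estimates. The exponent tends to $5/8$ as $n\to1$, whereas at $n=1$ itself the leading irrelevant operator has exponent 2 [5]. Resummed series of finite length vary smoothly with $n$ and cannot reproduce such a jump.

The sign of $u$ has a stronger consequence, which is seen most directly when the coupling is normalized on the mass shell. Let $M$ be the pole mass, so that $G(r)\simeq Z_Me^{-Mr}/\sqrt{8\pi Mr}$ at large $r$. Place four sources ${\bf r}_i$ at $(\pm R,0)$, $(0,\pm R)$ and define
\begin{equation}
\hat g_4=-4\lim_{R\to\infty}{\langle\varphi_1({\bf r}_1)\cdots\varphi_1({\bf r}_4)\rangle_c\over G^2(2R)},\qquad
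\hat g={n+8\over24\pi}\,\hat g_4 .
\label{ghat}
\end{equation}
Near the origin $\sum_i|{\bf r}-{\bf r}_i|\simeq4R+r^2/R$, and a Gaussian integration gives
\begin{equation}
\int d^2r\prod_iG(|{\bf r}-{\bf r}_i|)\simeq{Z_M^2\over4M^2}\,G^2(2R).
\label{saddle}
\end{equation}
Thus $M^2\hat g_4$ is the amputated four-point function on the mass shell, at rapidity $\theta=i\pi/2$, and $\hat g=g+O(g^2)$.

Let us apply (\ref{first}) to (\ref{ghat}). The connected function is dominated by networks of the minimal total length $4R$, which follow the two diagonals. In $W_\circ$ the closed line has to surround a source. It is exponentially suppressed unless it stays within a distance of order $1/M$ of that source. It then multiplies the source by a constant, the same in $G$ and in the four-point function. So $W_\circ$ changes $Z_M$, leaves $M$ unchanged, and cancels from the ratio (\ref{ghat}).

In $W_\times$ the four arms run from the vertex to the sources at right angles. Their interaction is confined to a region of size $1/M$ and changes the weight by a finite positive factor. Hence $W_\times\simeq fM^{\Delta_4}Z_M^{-2}\prod_iG(|{\bf r}-{\bf r}_i|)$ with $f>0$, and (\ref{saddle}) gives
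\begin{equation}
\hat g_4=\hat g_4^*+{1-n\over1+n}\,u f M^{\omega}+o(M^\omega),\qquad uf>0 .
\label{over}
\end{equation}

For $0\le n<1$ the coupling therefore approaches its fixed-point value from above. Since it starts from zero at large $m$, it must pass through $\hat g^*$, turn back, and return. The function $\hat\beta=d\hat g/d\ln m$ takes both signs at the same $\hat g$. Its perturbative branch ends at the first stationary value $\hat g_1$ of the coupling, which is reached at a finite correlation length. So $\hat g_1$ is a zero of $\hat\beta$, but it is not the Wilson fixed point.

This zero is necessarily singular. A bound $|\hat\beta|\le{\rm const}\,|\hat g_1-\hat g|$ would make the RG time needed to reach $\hat g_1$ infinite. For an ordinary maximum $\hat\beta\propto-(\hat g_1-\hat g)^{1/2}$. Turning points of multivalued flow functions were discussed in general terms in [20].

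For the zero-momentum coupling, (\ref{first}) gives
\begin{equation}
g=g^*+(1-n)K(n)\,m^\omega+o(m^\omega).
\label{K}
\end{equation}
Here the finite parts of $W_\circ$ do not cancel, and we have not determined the sign of $K$. If $K(1)\ne0$, then $g$ also overshoots on one side of $n=1$. The excess of the five-loop zero over the lattice value grows as $n$ decreases (Table 1), which suggests, but does not prove, that this side is again $n<1$. At $n=0$ the slope $\beta'(g^*)$ equals $11/12$ if $K(0)\ne0$. Otherwise it is at least $\min(2\omega,2-\eta)=43/24$, where $2-\eta$ comes from the regular part of $\chi$ [5]. The five-loop value $1.31(3)$ is excluded in either case.

Much more can be said about the zero-momentum scheme when $n$ is close to 2. Both singlet operators are then almost marginal, with $\omega\simeq\delta$ and $1/\nu\simeq2\delta$, where $\delta=2\zeta$ and $\delta^2\simeq4(2-n)/\pi^2$. At $n=2$ their couplings obey the Kosterlitz equations [21] $\dot x=y^2$, $\dot y=xy$. The dot denotes the derivative with respect to the logarithm $l$ of the length scale, and $\varphi$ has the running dimension $1/8+x/16$.

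For $x,y\sim\delta$, assumption (ii) allows, at the same order, only an additional constant in each equation. In [14] a constant was kept in the first equation alone, but the symmetry $y\to-y$ that would forbid the second is special to $n=2$. The stability matrix at a fixed point has trace $x$ and determinant $-2y^2$. Its eigenvalues are $2\delta$ and $-\delta$ only if $x=y=\delta$, the sign of $y$ being a convention. This fixes both constants:
\begin{equation}
\dot x=y^2-\delta^2,\qquad\dot y=xy-\delta^2 .
\label{flow}
\end{equation}
These equations are checked independently below.

In the variables $w=y-x$ and $p=wy$ they read
\begin{equation}
\dot w=-p=-wy,\qquad\dot p=-w(p+\delta^2),
\label{wp}
\end{equation}
and have the first integral
\begin{equation}
E=\delta^2h(p/\delta^2)-{w^2\over2},\qquad h(v)=v-\ln(1+v).
\end{equation}
The fixed point has $w=p=0$, so $E=0$ at $T_c$ and $E\propto t$ nearby. As at $n=2$, the trajectory enters along $x\simeq-y$ with $y\gg\delta$. For $t>0$ it leaves along $x\simeq y$, with $w\to0$ and $p\to P=\delta^2z$, where $h(z)=E/\delta^2$.

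The time spent on the way is $L=\ln(\sqrt\lambda/m)$, up to a constant. Integrating the second of equations (\ref{wp}) gives
\begin{equation}
L\delta=J(z)\equiv\int\limits_z^\infty{dv\over(1+v)\sqrt{2[h(v)-h(z)]}} .
\label{J}
\end{equation}
Hence
\begin{equation}
{d\over d\ln m}=\delta\,B(z)\,z{d\over dz},\qquad B(z)=-{1\over zJ'(z)} .
\end{equation}

Stop the flow at a small fixed $y_0\gg\delta$. The end point is labelled by $w=P/y_0$, so dimensionless long-distance quantities are regular in $P$. In particular
\begin{equation}
g^*-g=C\delta^2z
\end{equation}
with a constant $C$. For $n=2$ this matching is due to Balog [22]. Further, (\ref{wp}) gives
\[
\int x\,dl=\int(y-w)\,dl=\ln{p+\delta^2\over w}\bigg|_{\rm initial}^{\rm final}=\ln\Bigl(1+{1\over z}\Bigr)+{\rm const}.
\]
Therefore $m^2\chi\propto m^{1/4}(1+1/z)^{-1/8}$. Finally, $t\propto h(z)$ implies $dt/d\ln m\propto Bz^2/(1+z)$. Substituting into (\ref{def}) we obtain, to leading order in $\delta$ at fixed $z$,
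\begin{eqnarray}
\beta(g)&=&-C\delta^3zB(z)=-\delta\,(g^*-g)\,B(z),\label{beta}\\
\eta(g)&=&{1\over4}+{\delta\over8}\,{B(z)\over1+z},\\
\gamma^{-1}(g)&=&{4\delta\over7}\Bigl[{2+z\over1+z}\,B(z)+zB'(z)\Bigr].
\end{eqnarray}

To expand these functions at the fixed point, put $s=\sqrt{2h(v)}$ and $s_0=\sqrt{2h(z)}=z-z^2/3+O(z^3)$. Then $\ln(1+v)=s-s^2/6+s^3/36+\dots$, and
\begin{equation}
J=\int\limits_{s_0}^\infty{1-s/3+s^2/12+\dots\over\sqrt{s^2-s_0^2}}\,ds
=-\Bigl(1+{s_0^2\over24}\Bigr)\ln s_0+{\rm const}+O(s_0^2).
\label{Jexp}
\end{equation}
The last step follows by splitting the integral at a small fixed $s$. The upper part, and the odd powers of $s$ in the lower part, are analytic in $s_0^2$. The even powers give the logarithms. Consequently,
\begin{eqnarray}
B(z)&=&1+{z\over3}-{z^2\over12}\ln z+O(z^2),\\
\eta(g)&=&{1\over4}+{\delta\over8}\Bigl[1-{2z\over3}+O(z^2\ln z)\Bigr],\label{etaexp}\\
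\gamma^{-1}(g)&=&{4\delta\over7}\Bigl[2-{z^2\over3}\ln z+O(z^2)\Bigr].
\end{eqnarray}

At small but finite $\delta$ these quantities are double power series in $m^\omega$ and $m^{1/\nu}$, apart from much more rapidly decaying terms. The ratio of the two exponents is
\begin{equation}
q={1\over\omega\nu}={8\over4+3\zeta}=2-{3\zeta\over2}+\dots
\end{equation}
The logarithms can therefore arise only from $z^q-z^2\to-(3\zeta/2)z^2\ln z$. This determines the singular terms together with their amplitudes as $n\to2$:
\begin{equation}
\gamma^{-1}_{\rm sing}={16\over63}\,z^q,\qquad
\beta_{\rm sing}=-{1\over9}\,(g^*-g)\,z^q .
\label{sing}
\end{equation}
The second formula presupposes $C\ne0$. Its power, $1+1/(\omega\nu)$, is one of those proposed in [4].

Non-analyticity in the zero-momentum scheme now follows without any knowledge of $C$ or $K$. By (\ref{etaexp}), $\eta(g)-\eta(g^*)$ contains $m^\omega$ with a non-zero coefficient. If $K(n)=0$ in (\ref{K}), then $\eta(g)$ has an infinite slope at $g^*$. If $K(n)\ne0$, then $\beta'(g^*)=\omega$. In this case $m^{1/\nu}$ enters $g$ only multiplied by powers of $m^\omega$, because $g$ stays equal to $g^*$ in the scaling theory with $u=0$. So $\gamma^{-1}(g)$ contains the term $|g^*-g|^q$ with $1<q<2$. In either case the RG functions are not all analytic at $g^*$. This holds for all $n$ sufficiently close to 2 from below. By analyticity in $n$ it extends to $0\le n<2$, except possibly at isolated points where one of the two amplitudes used vanishes.

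The calculation can be checked in four ways. First, (\ref{Jexp}) has no term linear in $s_0\propto t^{\omega\nu}$. The mass thus receives no correction of first order in $u$, as was found above from the topology of $W_\circ$.

Second, for $n>2$, where $\delta^2<0$, the line $p=-\delta^2$ is invariant and comes from the spin-wave region $x\to-\infty$, $y\to0$. The non-linear $\sigma$ model should then have $P=4(n-2)/\pi^2$. Let $\sigma_1,\sigma_2,\sigma_3$ be the annihilation, transmission and reflection amplitudes. The sine-Gordon trajectory starting from $x=2\mu$, $y=0$ has $P=-2\mu^2$, and its exact $S$ matrix [22,23] gives
\begin{equation}
{\sigma_2\over\sigma_3}=-\tanh{i\pi\mu\over2}\,\tanh{\mu\theta\over2}\simeq{i\pi\theta\over8}\,P .
\label{ratio}
\end{equation}
With the above $P$ this becomes $i\theta(n-2)/(2\pi)$, which is the exact ratio for the $O(n)$ $\sigma$ model [23].

Third, at $n=2$ the tensor (\ref{V}) has the eigenvalues $0$, $4/3$, $2/3$ in the singlet, antisymmetric and symmetric channels. The unperturbed amplitudes in the last two channels are opposite, so the corrections to the phase shifts must be in the ratio $0:-2:1$. Those computed in [22] are $0$, $\pi\theta\mu^2/6$ and $-\pi\theta\mu^2/12$.

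Fourth, at $n=2$ one has $\sigma_3(i\pi/2)=-4\Gamma^2(3/4)/\Gamma^2(1/4)$. By (\ref{ratio}), the crossing amplitude $\sigma_2(i\pi/2)=\pi^2|\sigma_3|P/16$ is positive, in agreement with (\ref{upos}).

The last relation also supplies the constant $C$ for the on-shell coupling. We have $\hat g_4=4(1-\sigma_1-\sigma_2-\sigma_3)$ at $\theta=i\pi/2$, and by (\ref{V}) the sum of the amplitudes changes by $\sigma_2/3$. Hence
\begin{equation}
\hat C={5\pi\over36}\,{\Gamma^2(3/4)\over\Gamma^2(1/4)}\approx0.0498 .
\end{equation}
In this scheme the $\beta$-function (\ref{beta}) and its singular part (\ref{sing}) contain no unknown parameter. The case $n=2$ itself corresponds to $z\to\infty$, where $J\simeq\pi/\sqrt{2z}$. This reproduces the inverse squared logarithm of [22] and gives
\begin{equation}
\hat\beta\simeq-{2\over\pi}\sqrt{2\over\hat C}\;(\hat g^*-\hat g)^{3/2}\approx-4.03\,(\hat g^*-\hat g)^{3/2}.
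\end{equation}

Some questions remain open. We have not shown that the zero-momentum constants $K$ and $C$ differ from zero, so the overshoot is established only for the on-shell coupling. The point $n=1$, where ${\cal O}$ decouples, is not covered. Neither is $n<0$, where the weights cease to be positive.

\newpage
\begin{table}
\caption{The exponent $\omega$ of Eq.~(\ref{omega}) and its five-loop estimates. The value $\omega=0$ stands for logarithmic corrections. The five-loop and high-temperature (HT) numbers are quoted from [3].}
\begin{tabular}{|l|c|c|c|}
\hline
$n$ & 0 & 1 & 2 \\
\hline\hline
$\omega$, this work & 11/12 & 5/8 (limit $n\to1$) & 0 \\
\hline
$\omega$, five loops & 1.31(3) & 1.31(3) & 1.32(3) \\
\hline\hline
$g^*$, five loops & 1.86(4) & 1.837(30) & 1.80(3) \\
\hline
$g^*$, HT & 1.679(3) & 1.754(1) & 1.81(1) \\
\hline
\end{tabular}
\end{table}

\end{document}
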